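\documentclass[aps,pra,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{The order of the symmetry group decides whether macroscopic entropy is universal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $N$ systems with $d$ levels and full permutation symmetry, the extensive entropy is known to be fixed by the dimensions of the irreducible representations. We determine all groups of site permutations with this property. For any subgroup $G$ of $\mathrm S_N$ and any $d$, we bound from both sides the entropy that the symmetry leaves undetermined. For transitive $G$ the bounds per site depend only on $d^2/|G|^{1/N}$, and the entropy is universal for every $d$ if and only if $|G|^{1/N}$ diverges. A local form of this condition settles the intransitive case. The same condition decides whether the free energy reduces to ground state problems, and it implies universality for oscillators at finite energy density. These results follow from a sharp inequality for the number of orbits of a permutation group on colorings, in which $\mathrm S_N$ is extremal. We apply them to growing local dimension, coupled clusters and hierarchical models.
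\end{abstract}
\maketitle

A symmetry acting on many particles enforces large degeneracies, which carry entropy whatever the interactions are. For the symmetric group $\mathrm S_N$ these degeneracies underlie spectrum estimation \cite{KW,CHW,OW} and the thermodynamics of collective ensembles \cite{YMB}. Cavina \emph{et al.} \cite{Cavina} showed that, at fixed local dimension $d$, the extensive entropy of every $\mathrm S_N$-invariant state is the average logarithm of the dimension of the irreducible representations. The free energy then follows from one ground state energy per representation. They noted that the cyclic group lacks this property, and proposed to study other groups and unbounded $d$.

As we recall below, the question amounts to counting the orbits of a group $G\le \mathrm S_N$ on colorings of the sites. Babai and Pyber \cite{BP} proved that few orbits force large alternating composition factors, and Yang \cite{Yang} found the optimal exponent when there are none of degree above four. Such lower bounds give necessary conditions. Upper bounds are available when every nontrivial element has few cycles \cite{HMM}. Closest to our approach is the theorem of Duyan, Halasi and Mar\'oti \cite{DHM} that a transitive group has a coloring with trivial stabilizer in at most $48|G|^{1/N}$ colors. That theorem produces one large orbit, whereas the entropy requires control of all orbits.

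In this letter we answer the question for every group of site permutations. First, we determine the number of orbits from the orders of $G$ and of its restrictions, up to an exponential factor whose base is optimal. Second, we deduce a necessary and sufficient condition for universality of the entropy and of the free energy formula, with error bounds valid at every $N$ and $d$. Third, we use examples to show that the bounds are attained and to locate the thresholds where universality is lost.

\medskip

{\it What symmetry leaves undetermined.---}Let $G\le\mathrm S_N$ permute the factors of $(\mathbb C^d)^{\otimes N}$, with $d\ge2$. In the notation of Ref.~\cite{Cavina}, $\Lambda$ distinct irreducible representations $\lambda$ occur, with dimensions $\dim\lambda$ and multiplicities $\deg\lambda$. By Schur's lemma, a state commuting with $G$ has the form $\hat\rho=\bigoplus_\lambda p_\lambda\tilde\rho_\lambda\otimes\mathbb I_\lambda/\dim\lambda$, where $\tilde\rho_\lambda$ is an arbitrary state in dimension $\deg\lambda$. Its entropy is
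\begin{equation}\label{eq:S}
S(\hat\rho)=\langle\ln\dim\lambda\rangle+H(p)+\langle S(\tilde\rho_\lambda)\rangle ,
\end{equation}
where brackets denote averages over $p$ and $H(p)$ is the Shannon entropy.

Two numbers measure the failure of universality,
\begin{equation}
R=\ln\sum_\lambda\deg\lambda,\qquad \Sigma=\max_\lambda\ln\deg\lambda .
\end{equation}
The last two terms of Eq.~\eqref{eq:S} add up to the entropy of $\bigoplus_\lambda p_\lambda\tilde\rho_\lambda$, so
\begin{equation}\label{eq:deficit}
0\le S(\hat\rho)-\langle\ln\dim\lambda\rangle\le R ,
\end{equation}
and both ends are attained. Likewise, $\Sigma$ is the largest entropy difference between two invariant states with the same $p$. If $R=o(N)$, the entropy formula of Ref.~\cite{Cavina} holds for all invariant states. If $\Sigma$ is extensive, no function of $p$ can give the entropy density.

Let $c(g)$ be the number of cycles of $g$, fixed points included. Since $\Tr\hat g=d^{c(g)}$, orthogonality of characters gives
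\begin{equation}\label{eq:n}
\sum_\lambda(\deg\lambda)^2=n_G(d^2),\qquad n_G(q)\equiv\frac1{|G|}\sum_{g\in G}q^{c(g)} .
\end{equation}
This is the normalized cycle polynomial of $G$ \cite{CS}. For integer $q$ it counts the orbits on $q$-colorings. Writing $n_G$ for $n_G(d^2)$ and using the Cauchy--Schwarz inequality, we have
\begin{equation}\label{eq:chain}
\tfrac12\ln\frac{n_G}{\Lambda}\le\Sigma\le\tfrac12\ln n_G\le R\le\tfrac12\ln(\Lambda n_G).
\end{equation}
Here $\Lambda\le n_G$. Also $\Lambda\le2^{N-1}$, because a permutation group of degree $N$ has at most $2^{N-1}$ conjugacy classes \cite{LP}.

\medskip

{\it A sharp bound for arbitrary groups.---}For a transitive group the relevant parameter is the order per site, $\theta=|G|^{1/N}$. In general it varies from site to site. For a $G$-invariant set of sites $\Delta$, let $G^\Delta$ be the group induced on $\Delta$. Starting from $U_0=\emptyset$, choose an invariant set $U_j\supsetneq U_{j-1}$ that minimizes
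\begin{equation}\label{eq:profile}
\big(|G^{U_j}|/|G^{U_{j-1}}|\big)^{1/|U_j\setminus U_{j-1}|}.
\end{equation}
Assign this minimum, denoted $\theta_i$, to every site $i\in U_j\setminus U_{j-1}$, and repeat until all sites are covered. This is the principal partition of submodular optimization \cite{Fujishige}. It gives $\theta_i\ge1$, with $\theta_i=\theta$ for transitive $G$, and (see Appendix~\ref{app:orbits})
\begin{equation}\label{eq:poly}
\prod_{i\in\Delta}\theta_i\le|G^\Delta|
\end{equation}
for every invariant $\Delta$. Equality holds when $\Delta$ is a sublevel set of $\theta_i$.

Let $b(u)=(1+u)\ln(1+u)-u\ln u$ be the entropy of a bosonic mode with occupation $u$, and define
\begin{equation}\label{eq:phi}
\phi(x)=\begin{cases}b(x/e),&0<x\le1,\\ \gamma+\ln x,&x\ge1,\end{cases}
\end{equation}
where $\gamma=b(1/e)=0.79638\ldots$ The function $\phi$ is positive and increasing, and it vanishes as $x\to0$. Our central result is that, for every $G\le\mathrm S_N$ and every real $q\ge1$,
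\begin{equation}\label{eq:main}
\sum_{i=1}^N\ln_+\frac q{\theta_i}\;\le\;\ln n_G(q)\;\le\;\sum_{i=1}^N\phi\Big(\frac q{\theta_i}\Big),
\end{equation}
where $\ln_+=\max(0,\ln)$. The lower bound is elementary. The upper bound is the new part, and it is proved in Appendices~\ref{app:orbits}--\ref{app:level}.

Since $\phi\le\gamma+\ln_+$, Eqs.~\eqref{eq:poly} and \eqref{eq:main} give
\begin{equation}\label{eq:order}
\max_\Delta\frac{q^{|\Delta|}}{|G^\Delta|}\le n_G(q)\le e^{\gamma N}\max_\Delta\frac{q^{|\Delta|}}{|G^\Delta|},
\end{equation}
with the maximum over invariant sets, the empty set included. We show below that $\mathrm S_N$ saturates the upper bound in Eq.~\eqref{eq:main} up to $o(N)$ at every $x=q/\theta\in(0,1]$. Thus $\phi$ cannot be lowered anywhere in this range, and the base $e^\gamma=2.2175\ldots$ is optimal.

To translate this into entropies, set
\begin{equation}
\Xi=\tfrac12\sum_i\ln_+\frac{d^2}{\theta_i}=\max_\Delta\Big[|\Delta|\ln d-\tfrac12\ln|G^\Delta|\Big].
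\end{equation}
Then, for all $G$, $N$ and $d$,
\begin{gather}
\Xi\le R\le\min\Big\{\Xi+\tfrac34N,\ \sum_i\phi(d^2/\theta_i)\Big\},\label{eq:R}\\
\tfrac12\sum_i\ln_+\frac{d^2}{2\theta_i}\le\Sigma\le\tfrac12\sum_i\phi(d^2/\theta_i).\label{eq:Sigma}
\end{gather}
Equation~\eqref{eq:R} and the upper bound on $\Sigma$ follow from Eqs.~\eqref{eq:chain} and \eqref{eq:main}, with $\gamma+\ln2<3/2$. For the lower bound on $\Sigma$, take $\Delta=\{i:\theta_i<d^2/2\}$ and put all other sites in one fixed pure state. This selects a subrepresentation on which $G$ acts through $G^\Delta$. The first inequality of Eq.~\eqref{eq:chain} applies to it, with $\Lambda\le2^{|\Delta|}$ and $n_{G^\Delta}(d^2)\ge d^{2|\Delta|}/|G^\Delta|$.

The bound $R\ge\Xi$ is witnessed by a product state. Take the state that is maximally mixed on the maximizing set $\Delta$ and in one fixed pure state elsewhere. Its entropy is $|\Delta|\ln d$, while its irreducible components have dimension at most $|G^\Delta|^{1/2}$. Equation~\eqref{eq:R} says that, up to $3N/4$, this is the only obstruction to universality.

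\medskip

{\it Criterion for universality.---}For a sequence of groups $G\le\mathrm S_N$ with $N\to\infty$, the following statements are equivalent.
\begin{itemize}
\item[(i)] For every fixed $d$, $R=o(N)$. That is, all invariant states obey $S=\langle\ln\dim\lambda\rangle+o(N)$ uniformly.
\item[(ii)] For every fixed $d$, $\Sigma=o(N)$. That is, the entropy density is determined by $p$.
\item[(iii)] For every $C$, only $o(N)$ sites have $\theta_i\le C$.
\item[(iv)] For every $\epsilon\in(0,1)$, the minimum of $|G^\Delta|^{1/|\Delta|}$ over invariant sets with $|\Delta|\ge\epsilon N$ diverges.
\end{itemize}
Indeed, (i) implies (ii) because $\Sigma\le R$. If (iii) fails for some $C$, Eq.~\eqref{eq:Sigma} with $d^2>2C$ contradicts (ii). If (iii) holds, Eq.~\eqref{eq:R} gives $\limsup R/N\le\phi(d^2/C)$ for every $C$, which proves (i). Finally, Eq.~\eqref{eq:poly} shows that (iii) implies (iv), and its equality case for $\Delta=\{i:\theta_i\le C\}$ gives the converse.

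For transitive groups the criterion is simply
\begin{equation}\label{eq:criterion}
|G|^{1/N}\to\infty .
\end{equation}
If $d$ is allowed to vary with $N$, Eq.~\eqref{eq:R} shows that $d^2=o(\theta)$ is sufficient for $R=o(N)$ and that $d^2\le[1+o(1)]\theta$ is necessary.

Because Eq.~\eqref{eq:main} holds for real $q$, it also covers $d=\infty$. Let each site carry a Hamiltonian $\hat h$ with ground energy zero and $Z(\tau)=\Tr e^{-\tau\hat h}<\infty$ for all $\tau>0$, as for an oscillator. Every invariant state with $\Tr[\hat\rho\sum_i\hat h_i]\le N\varepsilon$ obeys (see Appendix~\ref{app:extra})
\begin{equation}\label{eq:infinite}
0\le S-\langle\ln\dim\lambda\rangle\le2\tau\varepsilon N+\sum_i\phi\Big(\frac{Z(\tau)^2}{\theta_i}\Big).
\end{equation}
Letting $N\to\infty$ and then $\tau\to0$, we find that (iii) implies universality at every finite energy density.

\medskip

{\it Equilibrium thermodynamics.---}Return to finite $d$, and let $\hat H=\bigoplus_\lambda\tilde H_\lambda\otimes\mathbb I_\lambda$ be any invariant Hamiltonian. Denote the ground energy of $\tilde H_\lambda$ by $E^0_\lambda$, and put
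\begin{equation}
F_\lambda=E^0_\lambda-\beta^{-1}\ln\dim\lambda,\qquad F_*=\min_\lambda F_\lambda .
\end{equation}
The free energy $F$ satisfies $e^{-\beta F}=\sum_\lambda w_\lambda e^{-\beta F_\lambda}$, where $w_\lambda=\Tr e^{-\beta(\tilde H_\lambda-E^0_\lambda)}$ lies between $1$ and $\deg\lambda$. The Gibbs weights are $p_\lambda=w_\lambda e^{\beta(F-F_\lambda)}$. Therefore
\begin{equation}\label{eq:F}
0\le\beta(F_*-F)\le R,\quad|\ln p_\lambda+\beta(F_\lambda-F_*)|\le R .
\end{equation}
Combining $F\le\langle F_\lambda\rangle$ with Eq.~\eqref{eq:deficit} also shows that the mean energy exceeds $\langle E^0_\lambda\rangle$ by at most $R/\beta$.

Under condition (iv), the variational formula and the large deviation form of $p_\lambda$ found for $\mathrm S_N$ in Ref.~\cite{Cavina} thus hold for all invariant Hamiltonians. The condition is also necessary for this, since $\tilde H_\lambda=\beta^{-1}\ln\dim\lambda$ gives $\beta(F_*-F)=R$. For transitive groups, $\hat H=0$ already gives an error of at least $\Xi$.

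\medskip

{\it Applications.---}Consider first $G=\mathrm S_N$ with growing $d$. Here $n_G(q)=\binom{N+q-1}{N}$ and $\theta\sim N/e$. Moreover $\ln\Lambda=O(\sqrt N)$, since $\Lambda$ is at most the number of partitions of $N$ \cite{Erdos}. If $d^2/N\to u$, Stirling's formula and Eq.~\eqref{eq:chain} give
\begin{equation}\label{eq:SN}
\lim\frac RN=\lim\frac\Sigma N=\lim\frac{\ln n_G(d^2)}{2N}=\tfrac12 b(u).
\end{equation}
With $x=eu$ this proves the optimality claimed above. Among transitive groups with $d^2/\theta\to x\le1$, the full symmetric group leaves the largest $\Sigma/N$.

The rate function $s(\boldsymbol x)=-\sum_jx_j\ln x_j$ of Ref.~\cite{Cavina} remains accurate below this threshold. For a partition $\lambda$ with at most $d$ parts (see Appendix~\ref{app:extra}),
\begin{equation}\label{eq:shannon}
0\le Ns(\lambda/N)-\ln\dim\lambda\le2\ln\tbinom{N+d^2-1}{N}.
\end{equation}
Hence $S=N\langle s\rangle+o(N)$ holds for all invariant states exactly when $d=o(\sqrt N)$. The same scale is familiar from spectrum testing \cite{CHW,OW}.

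Next take $m$ identical clusters of $k$ sites, for instance spin chains coupled through a cavity mode. The group $\mathrm S_m$ permutes whole clusters, so $N=mk$ and $\theta_i=(m!)^{1/N}$. We have $\ln\binom{m+Q-1}{m}=m\ln_+(Q/m)+O(m)$ uniformly in $Q\ge1$. With $Q=d^{2k}$ this yields
\begin{equation}\label{eq:clusters}
\frac RN=\max\Big\{0,\ \ln d-\frac{\ln m}{2k}\Big\}+O(1/k).
\end{equation}
For large clusters the lower bound $\Xi$ is therefore asymptotically exact, and universality is lost at $k\simeq\frac12\log_dm$.

Finally, consider hierarchical models in which $k_1$ sites form a cell, $k_2$ cells form a larger cell, and so on. If the members of each cell can be permuted freely, then
\begin{equation}
\ln\theta=\sum_j\frac{\ln k_j!}{k_1\cdots k_j}.
\end{equation}
Dyson's binary hierarchy \cite{Dyson} has $\theta<2$ and is not universal for any $d$. The hierarchy $k_1=2$, $k_{j+1}=2^{k_1\cdots k_j}$ is universal for every $d$, although no level contributes more than $\ln2$ to the sum.

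\medskip

{\it Final remarks.---}An extensive $\ln\dim\lambda$ does not by itself imply universality. The group $\mathrm S_3^{N/3}$ has representations with $\ln\dim\lambda=\frac N3\ln2$, yet it violates (iv). The bounds in terms of $\phi$ extend to finite symmetry groups that combine permutations with on-site unitaries. In that case $|\Tr\hat g|\le d^{c(g)}$, so one may use the $\theta_i$ of the induced permutation group.

Two limitations remain. For a single fixed $d$ and bounded $\theta_i>d^2$, the order cannot decide universality: the clusters of Eq.~\eqref{eq:clusters} with $k\to\infty$ are universal, while $\mathrm S_k^{N/k}$ with fixed $k$ is not. Also, we do not claim that $\phi$ is optimal for $x>1$. Our proof uses the classification of finite simple groups through Refs.~\cite{LP,Maroti}.

\appendix

\section{Reduction to a single orbit}\label{app:orbits}

The function $f(\Delta)=\ln|G^\Delta|$ is the Shannon entropy of the restriction to $\Delta$ of a uniformly random $g\in G$. It is therefore increasing and submodular.

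Let $\theta^{(j)}$ be the minimum in Eq.~\eqref{eq:profile}. The set $U_{j+1}$ was a candidate at step $j$, so $\theta^{(j)}\le\theta^{(j+1)}$. Every sublevel set of $\theta_i$ is thus one of the $U_j$, for which Eq.~\eqref{eq:poly} is an equality by construction. For any invariant $\Delta$, submodularity and then minimality give
\begin{align}
f(\Delta)&=\sum_j\big[f(\Delta\cap U_j)-f(\Delta\cap U_{j-1})\big]\nonumber\\
&\ge\sum_j\big[f((\Delta\cap U_j)\cup U_{j-1})-f(U_{j-1})\big]\nonumber\\
&\ge\sum_{i\in\Delta}\ln\theta_i ,
\end{align}
which proves Eq.~\eqref{eq:poly}. In particular, $q^{|\Delta|}/|G^\Delta|$ is maximal for $\Delta=\{i:\theta_i<q\}$. A fraction $1/|G^\Delta|$ of the group fixes $\Delta$ pointwise, and these elements have at least $|\Delta|$ cycles. This gives the lower bound in Eq.~\eqref{eq:main}.

For the upper bound we use the following statement, proved in Appendix~\ref{app:blocks}. Let $\Gamma$ be a transitive group on $n$ points and $K$ a normal subgroup. Then, for all $g\in\Gamma$ and $x>0$,
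\begin{equation}\label{eq:coset}
\E_{k\in K}\big(x|K|^{1/n}\big)^{c(gk)}\le e^{n\phi(x)},
\end{equation}
where $\E$ denotes a uniform average.

Let $\Omega_a$ be the orbits of $G$ and $\theta_a$ the value of $\theta_i$ on $\Omega_a$. Given an ordering $\sigma$ of the orbits, let $K_{\sigma,a}$ be the group induced on $\Omega_a$ by the elements that fix all earlier orbits pointwise. It is normal in $G^{\Omega_a}$, and $\ln|K_{\sigma,a}|$ is the increment of $f$ when $\Omega_a$ is added. Put $\kappa_{\sigma,a}=|K_{\sigma,a}|^{1/|\Omega_a|}$.

Edmonds' theorem \cite{Edmonds} concerns a submodular function $f$ with $f(\emptyset)=0$. It states that any vector whose partial sums are bounded by $f$, with equality on the full set, is a convex combination of the increment vectors of the orderings. By Eq.~\eqref{eq:poly} it applies to the vector $(|\Omega_a|\ln\theta_a)_a$. Hence $\theta_a=\prod_\sigma\kappa_{\sigma,a}^{\alpha_\sigma}$ for some probability vector $\alpha$.

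Write $x_a=q/\theta_a$, and let $c_a(g)$ count the cycles in $\Omega_a$. H\"older's inequality gives
\begin{equation}
n_G(q)\le\prod_\sigma\Big[\E_{g\in G}\prod_a(x_a\kappa_{\sigma,a})^{c_a(g)}\Big]^{\alpha_\sigma}.
\end{equation}
Conditioned on the earlier orbits, the restriction of $g$ to $\Omega_a$ is uniform on a coset of $K_{\sigma,a}$. Applying Eq.~\eqref{eq:coset} from the last orbit to the first bounds each bracket by $\exp\sum_a|\Omega_a|\phi(x_a)$. This is the upper bound in Eq.~\eqref{eq:main}.

\section{Derivation of Eq.~\eqref{eq:coset}}\label{app:blocks}

The case $x>1$ follows from $x=1$, because $x^{c(gk)}\le x^n$. We take $x\le1$ and use induction on $n$. The case $n=1$ holds since $\phi\ge0$.

For $n>1$, choose a $\Gamma$-invariant partition into $M$ blocks of the smallest possible size $m\ge2$, allowing $M=1$. A bar denotes the action on the set of blocks. Let $L$ be the subgroup of $K$ that maps every block to itself; it is normal in $\Gamma$. Put $\eta=|L|^{1/n}$ and $\kappa=|\bar K|^{1/M}$. Since $|K|=|L||\bar K|$, we can split
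\begin{equation}
x|K|^{1/n}=q_1\,(x\kappa)^{1/m},\qquad q_1=\eta\,x^{1-1/m}.
\end{equation}
Appendix~\ref{app:level} shows that, for every $g\in\Gamma$,
\begin{equation}\label{eq:level}
\E_{y\in L}\,q_1^{c(gy)}\le e^{(n-M)\phi(x)} .
\end{equation}

At most $m$ cycles of points lie over each cycle of blocks, because each of them meets every block of that cycle. Thus $c(gk)\le m\,c(\bar g\bar k)$ and
\begin{equation}
(x\kappa)^{c(gk)/m}\le\max(1,x\kappa)^{c(\bar g\bar k)} .
\end{equation}
The right side is constant on the cosets of $L$. Its average over $\bar K$ is at most $e^{M\phi(x)}$, by induction if $x\kappa>1$ and trivially otherwise. Averaging first over each coset of $L$ with Eq.~\eqref{eq:level}, and then over $\bar K$, proves Eq.~\eqref{eq:coset}.

\section{Derivation of Eq.~\eqref{eq:level}}\label{app:level}

We may assume $q_1>1$, so that $L\ne1$. The stabilizer of a block in $\Gamma$ induces on it a group $P$, which is primitive because $m$ is minimal. On every block, $L$ induces a nontrivial normal subgroup of $P$. The division into cases below, and the use of linked alternating groups, follow Refs.~\cite{BS,DHM}.

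We need two properties of $\phi$ on $(0,1]$:
\begin{equation}\label{eq:phiprop}
\phi(x)=\int_0^1\ln(x+eu)\,du,\qquad\phi(x)\ge\gamma+\tfrac12\ln x .
\end{equation}
The first is a direct integration. The second follows from $x\phi'(x)=\frac xe\ln(1+\frac ex)\le\frac1e\ln(1+e)<\frac12$.

\subsection{An elementary inequality}

For an integer $\nu\ge1$, $\mu\ge(\nu!)^{1/\nu}$ and $0<x\le1$, we claim
\begin{equation}\label{eq:carleman}
\prod_{i=1}^\nu\Big(x+\frac i\mu\Big)\le e^{\nu\phi(x)} .
\end{equation}
It suffices to treat $\mu=(\nu!)^{1/\nu}$. We use the weights of P\'olya's proof of Carleman's inequality \cite{HLP}. Let $a_i=\ln(i/\mu)$ and
\begin{equation}
\tilde a_i=\nu\int_{(i-1)/\nu}^{i/\nu}\ln(eu)\,du=\ln\frac{i^i}{\nu(i-1)^{i-1}},
\end{equation}
with $0^0=1$. Both sequences sum to zero. Their difference $\tilde a_i-a_i=\ln(\mu/\nu)+\ln[i^{i-1}/(i-1)^{i-1}]$ increases with $i$.

The function $J(v)=\ln(x+e^v)$ is convex, so
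\begin{equation}
\sum_i[J(\tilde a_i)-J(a_i)]\ge\sum_iJ'(a_i)(\tilde a_i-a_i)\ge0 .
\end{equation}
The last step is Chebyshev's sum inequality for two increasing sequences, one of which sums to zero. Jensen's inequality on each subinterval and Eq.~\eqref{eq:phiprop} give $\sum_iJ(\tilde a_i)\le\nu\phi(x)$, which proves the claim.

\subsection{Blocks carrying an alternating group}

Suppose that $m\ge5$ and that $P$ contains the alternating group $\mathrm A_m$. Then $L$ induces $\mathrm A_m$ or $\mathrm S_m$ on each block, and the commutator subgroup $L'$ induces $\mathrm A_m$.

Scott's lemma \cite{Scott} states that a subdirect product of nonabelian simple groups is a direct product of diagonal subgroups. The blocks therefore split into $r$ classes, with $L'=D_1\times\dots\times D_r$. Each $D_j\cong\mathrm A_m$ acts faithfully on every block of class $j$ and trivially elsewhere. The $D_j$ are the minimal normal subgroups of $L'$, so $\Gamma$ permutes them. By transitivity, all classes contain the same number $t=M/r$ of blocks.

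The group $L$ normalizes each $D_j$. An element of $L$ that is trivial on one block of class $j$ hence commutes with $D_j$. It is then trivial on the whole class, since $\mathrm A_m$ has trivial centralizer in $\mathrm S_m$. Consequently
\begin{equation}\label{eq:Lorder}
(m!/2)^r\le|L|\le(m!)^r .
\end{equation}
If $m=6$ and $t\ge2$, this gives $\eta\le720^{1/12}<2.23$. We defer that case to the next subsection.

Otherwise $t=1$, or every automorphism of $\mathrm A_m$ is induced by $\mathrm S_m$. In both cases the actions of $D_j$ on the blocks of class $j$ are equivalent. Call a \emph{row} the set of points of class $j$ that share a given stabilizer in $D_j$. Each class has $m$ rows, and each row has one point in each of the $t$ blocks of its class. The group $\Gamma$ permutes the rows, and $c(g)\le t\,c_{\rm row}(g)$, where $c_{\rm row}$ counts cycles of rows.

A point is determined by its block and its row. So $L$ embeds in the group $Y\cong\mathrm S_m^r$ of all row permutations that preserve each class. With $Q=q_1^t>1$ we obtain
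\begin{equation}
\sum_{y\in L}q_1^{c(gy)}\le\sum_{y\in Y}Q^{c_{\rm row}(gy)}\le\prod_{i=0}^{m-1}(Q+i)^r .
\end{equation}
For the second inequality, choose the images of the rows under $gy$ one at a time. If $i$ other rows of the current class are still unassigned, there are $i+1$ possible images. At most one of them closes a cycle, so their total weight is at most $Q+i$.

Put $\mu=\eta^t$ and $z=x^{t/m}\le1$. Then $|L|=\mu^{mr}$ and $Q=\mu z^{m-1}$, so
\begin{align}
\E_{y\in L}\,q_1^{c(gy)}&\le\prod_{i=0}^{m-1}\Big(z^{m-1}+\frac i\mu\Big)^r=\prod_{i=1}^{m-1}\Big(z^m+\frac{zi}\mu\Big)^r\nonumber\\
&\le\prod_{i=1}^{m-1}\Big(x+\frac i\mu\Big)^r .
\end{align}
The arithmetic--geometric mean inequality gives $m/2\ge[(m-1)!]^{1/(m-1)}$. Together with Eq.~\eqref{eq:Lorder}, this yields $\mu^m\ge m!/2\ge[(m-1)!]^{m/(m-1)}$. Equation~\eqref{eq:carleman} therefore applies with $\nu=m-1$. The resulting bound $e^{r(m-1)\phi(x)}$ proves Eq.~\eqref{eq:level}, because $r(m-1)\le n-M$.

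\subsection{The remaining cases}

We first count fixed points. For a set of points $A$, let $L_A$ be its pointwise stabilizer in $L$. The restriction to $A$ of a random $y\in L$ has entropy $\ln|L:L_A|$. As $L$ is normal, this entropy is the same for all $\Gamma$-translates of $A$. A random translate contains each point with probability $|A|/n$.

Shearer's inequality \cite{Shearer} states that the mean entropy of the restriction to such a random set is at least $|A|/n$ times the total entropy. Hence $|L:L_A|\ge\eta^{|A|}$. The elements $y$ for which $gy$ fixes $A$ pointwise form at most one coset of $L_A$. Writing $\mathrm{fix}$ for the number of fixed points and expanding over $A$, we find for $v\ge1$
\begin{equation}
\E_y\,v^{\mathrm{fix}(gy)}\le\sum_A\Big(\frac{v-1}\eta\Big)^{|A|}=\Big(1+\frac{v-1}\eta\Big)^n .
\end{equation}
Since $c\le(n+\mathrm{fix})/2$, the choice $v=\sqrt\eta$ gives
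\begin{equation}\label{eq:psi}
\E_y\,\eta^{c(gy)}\le\psi(\eta)^n,\qquad\psi(\eta)=1+\sqrt\eta-\frac1{\sqrt\eta}.
\end{equation}

Next we bound $\eta$, using $\eta\le|P|^{1/m}$. For $m\le4$ we have $|P|\le m!$. For a primitive group of degree $m\ge5$ that does not contain $\mathrm A_m$, Mar\'oti proved that $|P|<2^m$ if $m>24$ \cite[Cor.~1.2]{Maroti}. The largest orders for $m\le24$ are listed in Table~3 of Ref.~\cite{Yang}. For $m=5,6,7$ they are $20$, $120$ and $168$. The largest value of $|P|^{1/m}$ is $95040^{1/12}<2.6$, attained by the Mathieu group $M_{12}$.

Including the deferred case $m=6$, and noting that $\psi$ is increasing, we arrive at the following bounds.
\begin{center}
\begin{tabular}{c|ccc}
$m$&$\eta\le$&$\psi(\eta)\le$&$e^{\gamma(1-1/m)}\ge$\\ \hline
$2$&$1.42$&$1.36$&$1.48$\\
$3$&$1.82$&$1.61$&$1.70$\\
$4$&$2.214$&$1.816$&$1.817$\\
$5,6,7$&$2.23$&$1.83$&$1.89$\\
$\ge8$&$2.6$&$2.00$&$2.007$
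\end{tabular}
\end{center}
In every line, $\psi(\eta)\le e^{\gamma(1-1/m)}$ and $\ln\eta\le2\gamma(1-1/m)$.

Write $q_1=\eta^\alpha$ with $0<\alpha\le1$. Since $\ln x\le0$,
\begin{equation}
\gamma\alpha=\gamma+\frac{\gamma(1-1/m)}{\ln\eta}\ln x\le\gamma+\tfrac12\ln x\le\phi(x).
\end{equation}
Jensen's inequality and Eq.~\eqref{eq:psi} now give
\begin{equation}
\E_y\,q_1^{c(gy)}\le\psi(\eta)^{n\alpha}\le e^{(n-M)\gamma\alpha}\le e^{(n-M)\phi(x)} .
\end{equation}
This completes the proof of Eq.~\eqref{eq:level}, and with it that of Eq.~\eqref{eq:main}.

\section{Derivation of Eqs.~\eqref{eq:infinite} and \eqref{eq:shannon}}\label{app:extra}

As $G$ is finite, Eq.~\eqref{eq:S} remains valid with infinite multiplicities. Write $\hat H_0=\sum_i\hat h_i=\bigoplus_\lambda\tilde H_{0,\lambda}\otimes\mathbb I_\lambda$. The Gibbs variational principle, applied to $\bigoplus_\lambda p_\lambda\tilde\rho_\lambda$ at inverse temperature $2\tau$, gives
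\begin{equation}
S-\langle\ln\dim\lambda\rangle\le2\tau\varepsilon N+\ln\sum_\lambda\Tr e^{-2\tau\tilde H_{0,\lambda}} .
\end{equation}
By positivity and the orthogonality of characters, the sum is at most
\begin{equation}
\sum_\lambda\big(\Tr e^{-\tau\tilde H_{0,\lambda}}\big)^2=\E_{g\in G}\big|\Tr[\hat g\,e^{-\tau\hat H_0}]\big|^2 .
\end{equation}
The last trace factorizes over the cycles of $g$. A cycle of length $l$ contributes $Z(l\tau)\le Z(\tau)$. The average is thus at most $n_G(Z(\tau)^2)$, and Eq.~\eqref{eq:main} yields Eq.~\eqref{eq:infinite}.

For Eq.~\eqref{eq:shannon}, let $\binom N\lambda$ be the multinomial coefficient. The Frobenius dimension formula \cite{FH} gives
\begin{align}
1\le\frac{\binom N\lambda}{\dim\lambda}&=\prod_{1\le i<j\le d}\Big(1+\frac{\lambda_j}{\lambda_i-\lambda_j+j-i}\Big)\nonumber\\
&\le\prod_{j=1}^d\binom{\lambda_j+j-1}{\lambda_j}.
\end{align}
The last product counts certain multisets of size $N$ drawn from $d(d+1)/2\le d^2$ symbols, so it is at most $\binom{N+d^2-1}{N}$. The standard bound for type classes reads $1\le e^{Ns(\lambda/N)}/\binom N\lambda\le\binom{N+d-1}{N}$. Multiplying the two estimates proves Eq.~\eqref{eq:shannon}.

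\end{document}
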